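\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mo}{\mathbf{Morse}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Lift}{Lift}

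\begin{document}

\title{Cell structures, cancellation, and smooth $h$-cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic model structures are built from cell structures on trivial cofibrations and on pushout-products. We show that finite data of this kind determine a higher simple homotopy theory. The central object is an ordinary category, whose objects are finite cell complexes with an acyclic matching and whose morphisms cancel or forget matched cells. We compute its homotopy type in terms of algebraic $K$-theory. For chain complexes the morphisms are Gaussian eliminations, and the acyclic complexes give the fibre of $QS^0\to K(R)$. For simplicial sets we obtain the stable space of \emph{smooth} $h$-cobordisms. As a corollary, a fibration over a finite polyhedron is equivalent to a bundle of compact smooth manifolds if and only if it can be realized by finite simplicial sets that vary by discrete Morse cancellations.
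\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic model structure, in the sense of Riehl \cite{R1}, remembers why a map is a cofibration or a trivial cofibration. In the cofibrantly generated case the typical reason is a cell structure, and the theory is governed by cell structures on the generators. Generating sets $\I$ and $\J$ yield an algebraic model structure once the maps in $\J$ are made $\I$-cellular \cite[3.6]{R1}. By the cellularity theorem of \cite{R2}, a Quillen bifunctor becomes algebraic once the pushout-products of generators are made cellular. These are real choices: \cite[\S 8]{R2} exhibits two natural cell structures on a pushout-product of horn inclusions that disagree. What do such choices know that the underlying model category does not?

For a single map the answer is due to Whitehead. A homotopy equivalence of finite complexes is a composite, up to homotopy, of elementary expansions and collapses exactly when its torsion vanishes \cite{Co}. For families, Hatcher \cite{Ha} and Waldhausen, Jahren, and Rognes \cite{WJR} replace elementary moves by \emph{simple maps}, those with contractible point inverses. The category of finite simplicial sets that contain $X$ by a weak equivalence, and simple maps between them, is a model for the stable space of PL $h$-cobordisms on $X$. Simplicity is a property, and a simple map carries no record of which cells cancel which. In this paper we keep that record. We find that doing so changes the answer from PL to smooth.

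For simplicial sets the construction takes a few lines. Suppose that $X\subset Y$ and that only finitely many nondegenerate simplices of $Y$, the \emph{cells}, lie outside $X$. Call a pair of cells $(\sigma,\tau)$ \emph{cancellable} if
\begin{equation}\label{eq:pair}
d_1\tau=\sigma\neq d_0\tau\qquad\text{and}\qquad d_i\tau\in\operatorname{im}(s_0)\quad\text{for } i\ge 2 .
\end{equation}
Thus $\tau$ is a homotopy, relative to the boundary, from $\sigma$ to another simplex. To \emph{cancel} the pair is to pass to the quotient of $Y$ in which $\tau=s_0d_0\tau$. A \emph{matching} is a set of disjoint cancellable pairs with no cycle of the form $d_0\tau_k=\sigma_{k+1}$. This is an acyclic matching in the sense of discrete Morse theory \cite{Fo,CJ}, with one permitted shape of pair in each dimension. The objects of the \emph{Morse category} $\Mo(X)$ are such $Y$ equipped with a matching. A morphism cancels some of the pairs, forgets some of the others, and identifies the result with its target. Let $\Mo^h(X)$ be the full subcategory on which $X\subset Y$ is a weak equivalence.

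Our main result, Theorem \ref{thm:smooth}, is a natural equivalence
\[
|\Mo^h(X)|\;\simeq\;\hofib\bigl(Q(X_+)\to A(X)\bigr),
\]
where $Q=\Omega^\infty\Sigma^\infty$ and $A(X)$ is Waldhausen's algebraic $K$-theory of $X$. By the stable parametrized $h$-cobordism theorem \cite{WJR}, this is the stable $h$-cobordism space of any compact smooth manifold with the homotopy type of $X$. Theorem \ref{thm:moduli} identifies $|\Mo(\emptyset)|$ as well. Together with the converse Riemann--Roch theorem of Dwyer, Weiss, and Williams \cite{DWW}, it shows that a fibration over a finite polyhedron is equivalent to a bundle of compact smooth manifolds exactly when it comes from a finite diagram in $\Mo(\emptyset)$.

The construction applies to any model category with suitable finite cell structures on its generators, and Theorem \ref{thm:general} computes the result. For chain complexes over a ring $R$, the objects are based complexes with a triangular set of pivots equal to $1$, and cancellation is Gaussian elimination. The acyclic complexes then form a model for the fibre of $QS^0\to K(R)$; this is Theorem \ref{thm:gauss}. Up to the stable stems, all of the higher $K$-groups of $R$ are thus homotopy groups of Gaussian elimination.

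The closest earlier work is the expansion space of Igusa and Waldhausen and its linear analogue, the Whitehead category of Igusa and Klein; see \cite{Ig,IK,Oh}. We owe to them the idea that cells with births and deaths should model the fibre of $Q(X_+)\to A(X)$. Their models build in handle slides: the cells are partially ordered, and attaching maps vary in families or by filtered equivalences. Quinn's model for $K$-theory \cite{Qn} likewise includes triangular chain maps. A Morse category has no topology, no chosen order on the cells, and no moves other than cancellation. What is new here is that cancellations, with only the evident commutations between them, already generate the handle slides and all of their higher coherences. Generalizations of classical simple homotopy theory are studied by Waas \cite{Waas}, and a different elementary description of higher $K$-groups is due to Grayson \cite{Gr}.

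The main difficulty is to prove that $|\Mo^h(X)|$ is a homotopy invariant of $X$. Taking cylinders on all the complexes at once would require compatible cell structures on pushout-products of trivial cofibrations, which is the kind of coherence that fails in Riehl's example. We instead prove a \emph{homotopy theorem}, which says that any homotopy between maps out of a finite complex can be replaced by a zigzag of cancellations. Cells attached on top are carried along by such a zigzag, and this gives the \emph{invariance theorem}. The passage to $K$-theory then follows the methods of Quillen \cite{Qu} and Waldhausen \cite{Wa}. For simplicial sets one more argument is needed, to show that the single shape \eqref{eq:pair} suffices to fill every horn.

In \S\ref{sec:prelim}, we fix the cellular data, and in \S\ref{sec:morse}, we define Morse categories. In \S\ref{sec:inv}, we prove the homotopy and invariance theorems. In \S\ref{sec:K}, we relate Morse categories to $K$-theory. We treat chain complexes in \S\ref{sec:gauss} and simplicial sets in \S\ref{sec:sset}.

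\section{Preliminaries on finite cell complexes}\label{sec:prelim}

Throughout, $\M$ is a locally finitely presentable model category in which
\begin{equation}\label{eq:adh}
\text{pushouts of monomorphisms are monic, and such squares are pullbacks.}
\end{equation}
This holds in every topos and every abelian category. A \emph{fibrant replacement} is a trivial cofibration $Y\to\hat Y$ with fibrant target. We use the gluing lemma for cofibrant objects of the model categories $A/\M$ without comment.

We write $|\mathcal C|$ for the classifying space of an essentially small category. Constructions made with pushouts are functorial up to coherent isomorphism, so they define functors to the $\infty$-categories of spaces and spectra. The realization $|n\mapsto F_n|$ of a simplicial space or spectrum means its homotopy colimit.

\subsection{Complexes and subcomplexes}

Let $\T$ be a family of monomorphisms $t\colon S_t\to D_t$ between finitely presentable objects. All our complexes are finite unless we say otherwise.

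\begin{defn}
A \emph{$\T$-complex on $A$} is a map $A\to Y$ together with a finite set of \emph{cells} $e$, each with a type $t(e)\in\T$ and a characteristic map $\chi_e\colon D_{t(e)}\to Y$. We require that for some enumeration $e_1,\dots,e_n$, called \emph{admissible}, there is a factorization $A=Y_0\to\dots\to Y_n=Y$ in which $\chi_{e_k}$ exhibits $Y_{k-1}\to Y_k$ as a pushout of $t(e_k)$. The enumeration is not part of the structure. An isomorphism of complexes includes a bijection of cells preserving types and characteristic maps.

A \emph{subcomplex} is an initial segment $U$ of some admissible enumeration. We write $Y_U$ for the corresponding subobject of $Y$. A complex is \emph{acyclic} if $A\to Y$ is a weak equivalence.
\end{defn}

A map $f\colon A\to B$ gives a complex $f_*Y=B\sqcup_AY$ on $B$ with the same cells.

\begin{lem}\label{lem:poset}
The subcomplexes of $Y$ are the down-sets of a partial order on its cells. For subcomplexes $U\subset V$, the order on the cells of the complex $Y_U\to Y_V$ is the restriction of this order. The order is unchanged by $f_*$.
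\end{lem}

\begin{proof}
Fix an admissible enumeration. Define \emph{closed} sets $U$ and objects $Y_U$ recursively. The empty set is closed, with $Y_\emptyset=A$. A set $U$ with last element $e_k$ is closed if $U'=U\smallsetminus e_k$ is closed and the attaching map of $e_k$ factors through $Y_{U'}$; then $Y_U$ is the resulting pushout. By pasting pushouts, $Y_U\to Y_V$ is a complex with cells $V\smallsetminus U$ whenever $U\subset V$ are closed. So closed sets are subcomplexes.

If $U$, $V$, and $U\cap V$ are closed, then so is $U\cup V$, and $Y_{U\cup V}=Y_U\sqcup_{Y_{U\cap V}}Y_V$. By \eqref{eq:adh}, $Y_{U\cap V}=Y_U\cap Y_V$. Induction on the last cell now shows that closed sets are stable under intersection, and hence under union.

Suppose that $U$ is closed and the attaching map of $e_k$ factors through $Y_U$. Then it factors through $Y_U\cap Y_{k-1}$, so $U\cup e_k$ is closed. Hence all subcomplexes are closed. They form a lattice of subsets that separates the cells, and so they are the down-sets of a partial order. The same observation shows that the subcomplexes of $Y_U\to Y_V$ correspond to the closed sets between $U$ and $V$.

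Finally, \eqref{eq:adh} shows that $Y_U$ is the preimage of $f_*Y_U$ under $Y\to f_*Y$. So $Y$ and $f_*Y$ have the same closed sets.
\end{proof}

\subsection{Cellular presentations}

Items (ii) and (iii) below are finite versions of the cell structures used in \cite[3.6]{R1} and in the cellularity theorem of \cite{R2}, respectively. The retractions are additional data.

\begin{defn}\label{def:pres}
A \emph{cellular presentation} on $\M$ consists of the following.
\begin{enumerate}
\item[(i)] A set $\I$ of generating cofibrations $i\colon S_i\to D_i$ that are monomorphisms between finitely presentable objects.
\item[(ii)] A set $\J$ of acyclic $\I$-complexes $j\colon\Lambda_j\to G_j$ on finitely presentable objects, each with a retraction $\rho_j\colon G_j\to\Lambda_j$.
\item[(iii)] A cocontinuous functor $\Cyl$, with a natural factorization $Y\sqcup Y\to\Cyl Y\to Y$ of the fold map, and an $\I$-complex structure on each pushout-product
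\[
D_i\sqcup_{S_i}\Cyl S_i\sqcup_{S_i}D_i\to\Cyl D_i .
\]
Both maps $D_i\sqcup_{S_i}\Cyl S_i\to\Cyl D_i$ must be trivial cofibrations.
\end{enumerate}
An element $j\in\J$ is a \emph{globe} on $i\in\I$ if $\Lambda_j=D_i$, the one-cell complex $D_i\sqcup_{S_i}D_i$ is a subcomplex of $G_j$, and $\rho_j$ restricts to the fold map on it. We call the two copies of $D_i$ the \emph{old} and \emph{new} ends, the old one being $\Lambda_j$.
\end{defn}

A globe on $i$ is a cylinder object for $D_i$ in $S_i/\M$. We do not assume that $\J$ generates the trivial cofibrations.

Item (iii) supplies mapping cylinders. For a map $f\colon Y\to Z$ under $A$ between $\I$-complexes, put
\[
T(f)=(\Cyl Y\sqcup_{\Cyl A}A)\sqcup_YZ .
\]
This complex is obtained from $Y\sqcup_AZ$ by attaching one copy of the cells in (iii) for each cell of $Y$. The inclusion of $Z$ is a trivial cofibration, and it has a retraction extending $f$. If $Y'\subset Y$ and $Z'\subset Z$ are subcomplexes and $f$ restricts to $f'\colon Y'\to Z'$, then $T(f')$ is a subcomplex of $T(f)$.

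\section{Morse categories}\label{sec:morse}

Fix a cellular presentation. In this section we define the Morse category of an object and record the operations that it supports.

\subsection{Cancelling and resolving}

A \emph{mixed complex} is an $(\I\sqcup\J)$-complex. Its $\J$-cells are called \emph{marked}. There are two ways to dispose of a marked cell $e$ of type $j$. To \emph{resolve} $e$ is to replace it by the $\I$-cells of $j$, leaving the object $Y$ unchanged. To \emph{cancel} $e$ is to replace $Y$ by the pushout $Y/e$ of $\rho_j$ along $\chi_e$.

If $e=e_k$, then $Y\to Y/e$ is the pushout of the induced retraction $Y_k\to Y_{k-1}$ along $Y_k\to Y$. So it is a weak equivalence, and $Y/e$ is a mixed complex on the remaining cells. Operations on distinct marked cells commute up to canonical isomorphism. We write $\bar Y$ for the result of cancelling all marked cells.

\begin{defn}
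The objects of the \emph{Morse category} $\Mo(A)$ are the mixed complexes on $A$. A morphism $Y\to Y'$ consists of disjoint sets $\alpha,\beta$ of marked cells of $Y$ and an isomorphism to $Y'$ from the complex obtained by cancelling $\alpha$ and resolving $\beta$. Composition takes unions of these sets. The acyclic complexes form a union of components $\Mo^h(A)$.
\end{defn}

Each morphism has an underlying weak equivalence in $A/\M$. The operation $\sqcup_A$ makes $\Mo(A)$ and $\Mo^h(A)$ symmetric monoidal, and both are covariant in $A$ by cobase change. If $u\colon A\to B$ is itself a mixed complex, there is also a functor $u^*\colon\Mo(B)\to\Mo(A)$ that adds the cells of $B$.

\subsection{Carrying cells along}

For $W\in\Mo(A)$ and an arbitrary map $f\colon K\to W$ in $\M$, define
\[
\Phi_{W,f}\colon\Mo(K)\to\Mo(A),\qquad Z\mapsto W\sqcup_KZ .
\]
Let $\sim_A$ be the equivalence relation on such pairs generated by $(W,f)\sim_A(W',\varphi f)$ for morphisms $\varphi\colon W\to W'$ of $\Mo(A)$. If $B$ is a complex on $A$, then $\sim_B$ implies $\sim_A$.

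\begin{lem}\label{lem:carry}
If $(W,f)\sim_A(W',f')$, then $\Phi_{W,f}$ and $\Phi_{W',f'}$ are joined by a zigzag of natural transformations.
\end{lem}

\begin{proof}
Given $\varphi\colon W\to W'$, cancel and resolve the same cells in $W\sqcup_KZ$. The result is $W'\sqcup_KZ$. These operations commute with those on the cells of $Z$.
\end{proof}

Call an $\I$-complex on $A$ \emph{trivial} if it lies in the component of $A$ in $\Mo(A)$. Trivial complexes are acyclic, include the elements of $\J$, and are stable under cobase change and composition. If $W$ is trivial and $f$ factors through $A$, then $(W,f)\sim_A(A,f)$.

\begin{defn}\label{def:ample}
The presentation is \emph{ample} if
\begin{enumerate}
\item[(a)] $\J$ contains a globe on each $i\in\I$, and
\item[(b)] an object is fibrant whenever it has the extension property for all trivial complexes on finitely presentable objects.
\end{enumerate}
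\end{defn}

Condition (b) is automatic if $\J$ generates the trivial cofibrations or if every object is fibrant.

\section{The homotopy and invariance theorems}\label{sec:inv}

In this section the presentation is ample. We first show that homotopies can be traded for cancellations. We then deduce that $|\Mo^h(A)|$ does not change when $A$ is replaced by an acyclic complex on it.

\subsection{The homotopy theorem}

Call an $\I$-complex $Z$ on $Y$ \emph{retractible} if it admits a map under $Y$ to one, and hence to every, fibrant replacement of $Y$. Acyclic $\I$-complexes are retractible.

\begin{lem}\label{lem:embed}
Every retractible complex on $Y$ is a subcomplex of a trivial complex on $Y$.
\end{lem}

\begin{proof}
Let $Z$ be retractible. By \ref{def:ample}(b), the small object argument builds a fibrant replacement $\hat Y$ by attaching trivial complexes with finitely presentable domains. Such an infinite cell complex is a directed colimit of finite ones \cite[\S 4]{MRV}, and these are trivial on $Y$. As $Z$ is finitely presentable in $Y/\M$, there is a map $r\colon Z\to Y'$ under $Y$ with $Y'$ trivial.

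We now induct on the number of cells of $Z$, for all $Y$ at once. If there are none, there is nothing to prove. Otherwise let $\chi\colon D_i\to Z$ be a first cell, and let $Z_1$ be the subcomplex it forms. Attach a globe on $i$ to $Y'$ along $r\chi$, and resolve it. The result $Y''$ is trivial on $Y$, and the new end of the globe embeds $Z_1$ in $Y''$ as a subcomplex.

The globe is a homotopy under $Y$ between this embedding and $r|_{Z_1}$. By homotopy extension, the embedding extends to a map $Z\to\hat Y''$. So $Y''\sqcup_{Z_1}Z$ is retractible on $Y''$, and it has fewer cells than $Z$. It is therefore a subcomplex of a trivial complex $W$ on $Y''$. As a complex on $Y$, this $W$ is trivial and contains $Z$.
\end{proof}

\begin{thm}[Homotopy Theorem]\label{thm:homotopy}
Let $K$ be an $\I$-complex on $K_0$. Suppose that $f,g\colon K\to Y$ agree on $K_0$ and become homotopic relative to $K_0$ in $\hat Y$. Then $(Y,f)\sim_Y(Y,g)$.
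\end{thm}

\begin{proof}
We induct on the number of cells of $K$, for all $K_0$ and $Y$ at once. If there are none, then $f=g$. Otherwise let $K_1$ be the subcomplex formed by a first cell, and let $C_1$ be obtained from $K_1$ by attaching a resolved globe along that cell. It has an old and a new copy of $K_1$ as its ends, and a retraction $\rho\colon C_1\to K_1$.

Let $C$ be the mapping cylinder, relative to $K_0$, of
\[
(1,\rho,1)\colon K\sqcup_{K_1}C_1\sqcup_{K_1}K\to K .
\]
Then $C$ is a cylinder object for $K$ relative to $K_0$, with an old and a new end, and it contains $C_1$ as a subcomplex. The map from $C$ to $C'=C\sqcup_{C_1}K_1$ is a weak equivalence. Hence $C'$ is a cylinder object for $K$ relative to $K_1$.

Glue two copies of $C$ along their new ends. This is again a cylinder object for $K$ relative to $K_0$. Attach its two old ends to $Y$ by $f$ and $g$. The resulting complex on $Y$ is retractible, because a homotopy from $f$ to $g$ in $\hat Y$ can be realized on any cylinder object. By Lemma \ref{lem:embed}, it is a subcomplex of a trivial complex $W$. Let $k\colon K\to W$ be the common new end.

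The copy of $C_1$ next to $f$ gives a subcomplex of $W$ that is a single globe attached to $Y$. Regard this globe as a marked cell. Resolving it returns $W$. Cancelling it gives a map $c\colon W\to W'$ with $W'$ trivial. The composite $C\to W\to W'$ on the side of $f$ factors through $C'$, so $f$ and $ck$ are homotopic relative to $K_1$. By induction, $(W',ck)\sim_{W'}(W',f)$. Therefore
\[
(W,k)\sim_Y(W',ck)\sim_Y(W',f)\sim_Y(Y,f).
\]
Cancelling the globe next to $g$ instead gives $(W,k)\sim_Y(Y,g)$.
\end{proof}

When $K$ is acyclic on $K_0$, any two maps that agree on $K_0$ satisfy the hypothesis.

\subsection{The invariance theorem}

\begin{thm}[Invariance Theorem]\label{thm:inv}
For every $A$, the monoid $\pi_0\Mo^h(A)$ is a group. For every acyclic complex $u\colon A\to B$, the map
\[
u_*\colon|\Mo^h(A)|\to|\Mo^h(B)|
\]
is an equivalence.
\end{thm}

\begin{proof}
Every component contains an $\I$-complex $Z$. By Lemma \ref{lem:embed}, $Z$ is a subcomplex of a trivial complex $W$. Let $f,g\colon Z\to W\sqcup_AZ$ be the maps into the first and second summands. By Theorem \ref{thm:homotopy}, $(W\sqcup_AZ,f)\sim_A(W\sqcup_AZ,g)$. Apply Lemma \ref{lem:carry} and evaluate at $W\in\Mo(Z)$. We find that
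\[
(W\sqcup_ZW)\sqcup_AZ\qquad\text{and}\qquad W\sqcup_AW
\]
lie in the same component. The second is trivial, so the acyclic complex $W\sqcup_ZW$ is an inverse of $Z$. It follows that every \emph{translation} $Z\sqcup_A-$ is a self-equivalence of $|\Mo^h(A)|$.

For the second claim we may resolve all marked cells of $B$. The composite $u^*u_*$ is translation by $B$. Regard $B\sqcup_AB$ as a complex on its first summand. Then $u_*u^*=\Phi_{B\sqcup_AB,\,\mathrm{in}_2}$. By Theorem \ref{thm:homotopy} and Lemma \ref{lem:carry}, this is homotopic to $\Phi_{B\sqcup_AB,\,\mathrm{in}_1}$, which is a translation of $\Mo^h(B)$. Both composites are equivalences, so $u_*$ is one.
\end{proof}

We will use this in a filtered form. For a map $A\to B$, let $\Mo_n(A,B)$ be the following category. An object is a mixed complex $Y$ on $A$, with acyclic subcomplexes $A=Y_0\subset Y_1\subset\dots\subset Y_n=Y$, and with a map $Y\to B$ under $A$ that factors through $\bar Y$. A morphism is a morphism of $\Mo(A)$ over $B$ whose target has the induced filtration. Thus $\Mo_1(A,*)=\Mo^h(A)$. Partial sums define a functor
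\begin{equation}\label{eq:sum}
\Mo_1(A,B)^n\to\Mo_n(A,B).
\end{equation}

\begin{cor}\label{cor:segal}
For $B=*$, the functor \eqref{eq:sum} is an equivalence on classifying spaces.
\end{cor}

\begin{proof}
The category $\Mo_n(A,*)$ is the Grothendieck construction of the functor $Y_\bullet\mapsto\Mo^h(Y_{n-1})$ on $\Mo_{n-1}(A,*)$. By Theorem \ref{thm:inv}, cobase change gives an objectwise equivalence to this functor from the constant functor at $\Mo^h(A)$. Now apply Thomason's homotopy colimit theorem \cite{Th} and induct on $n$.
\end{proof}

\section{The d\'evissage and fibration theorems}\label{sec:K}

We now compare Morse categories with $K$-theory. The two theorems of \S\ref{ssec:two} adapt Quillen's d\'evissage \cite[\S 5]{Qu} and Waldhausen's fibration theorem \cite[1.6.4]{Wa}. Neither applies to our categories as it stands, so we give the proofs. Ampleness is not needed until Theorem \ref{thm:general}. We write $\bK(\mathcal C)$ for the connective $K$-theory spectrum of a Waldhausen category.

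\subsection{Waldhausen categories of complexes}\label{ssec:two}

Fix $X\in\M$. Let $\cF=\cF(X)$ be the category of retractive objects $X\to Y\to X$ for which $X\to Y$ admits the structure of an $\I$-complex, with all maps over and under $X$. It is a Waldhausen category. The cofibrations are the maps admitting the structure of an $\I$-complex, and the weak equivalences are those of $\M$.

For a finite set $L$, define a more rigid category $\cR_L=\cR_L(X)$. An object is a mixed complex $Y$ on $X$ whose marked cells are coloured by elements of $L$, with a retraction $r\colon Y\to X$ that factors through $\bar Y$. A morphism is a map $f$ over and under $X$, together with a partial function on cells preserving types and colours. We require $f\chi_e=\chi_{e'}$ if $e\mapsto e'$, and $f\chi_e=r\chi_e$, viewed as a map into the target, if $e$ has no image.

The cofibrations of $\cR_L$ are the isomorphisms onto subcomplexes, and its weak equivalences are the isomorphisms. Pushouts along cofibrations are formed in $\M$ and on sets of cells, so $\cR_L$ is a Waldhausen category. The acyclic objects form Waldhausen subcategories $\cF^h$ and $\cR^h_L$.

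For a set $N$, let $\Fin[N]$ be the Waldhausen category of finite sets labelled in $N$ and label-preserving partial functions. Its cofibrations are the injections and its weak equivalences are the bijections. By the Barratt--Priddy--Quillen--Segal theorem \cite{Se}, its $K$-theory is $\bS[N]=\Sigma^\infty N_+$. Put
\[
\I(X)=\coprod_{i\in\I}\M(D_i,X),\qquad \J(X)=\coprod_{j\in\J}\M(\Lambda_j,X).
\]
The type, the colour, and the map $r\chi_e$ give each cell $e$ of an object of $\cR_L$ a label in $N_L=\I(X)\sqcup(\J(X)\times L)$.

\begin{thm}[D\'evissage Theorem]\label{thm:dev}
The exact functor $\cR_L\to\Fin[N_L]$ that takes the set of cells induces an equivalence $\bK(\cR_L)\simeq\bS[N_L]$.
\end{thm}

\begin{proof}
Let $\cR^0\subset\cR_L$ consist of the complexes whose cells are all attached directly to $X$. Such a complex is determined by its labelled set of cells, so $\cR^0\to\Fin[N_L]$ is an equivalence of Waldhausen categories. It remains to compare $\cR^0$ with $\cR_L$.

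Form Quillen's category $Q\cR_L$. A morphism $Y'\to Y$ consists of subcomplexes $U\subset V$ of $Y$ and an isomorphism $Y'\cong X\sqcup_{Y_U}Y_V$. By Lemma \ref{lem:poset}, the subcomplexes of this subquotient correspond to the subcomplexes of $Y$ between $U$ and $V$. This defines composition. It also identifies the groupoid of strings of $q$ morphisms in $Q\cR_L$ with $iS_{2q+1}\cR_L$. So edgewise subdivision gives $|Q\cR_L|\simeq|iS_\bullet\cR_L|$, as in \cite[\S 1.9]{Wa}, and likewise for $\cR^0$.

We apply Quillen's Theorem A to $Q\cR^0\to Q\cR_L$. The comma category over $Y$ is equivalent to the poset of pairs of down-sets $U\subset V$ for which $V\smallsetminus U$ is an antichain, ordered by inclusion of intervals. If $e$ is a minimal cell, then
\[
(U,V)\le(U,V\cup e)\ge(U\cup e,V\cup e)
\]
deforms this poset onto the corresponding poset for the cells other than $e$. By induction it is contractible.
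\end{proof}

\begin{thm}[Fibration Theorem]\label{thm:fib}
Forgetting cell structures gives a homotopy cartesian square
\[
\xymatrix@R=16pt{\bK(\cR^h_L)\ar[r]\ar[d]&\bK(\cF^h)\simeq *\ar[d]\\ \bK(\cR_L)\ar[r]&\bK(\cF).}
\]
\end{thm}

\begin{proof}
Let $\cR_{(p)}$ be the Waldhausen category of objects of $\cR_L$ with a chain of subcomplexes $Y^0\subset\dots\subset Y^p=Y$ whose inclusions are weak equivalences in $\M$. The \emph{level} of a cell is the first $k$ for which it lies in $Y^k$. Morphisms must preserve the levels of the cells on which they are defined. These categories form a simplicial object, as do their acyclic parts $\cR^h_{(p)}$.

The identity functor of $\cR_{(p)}$ is filtered by the exact functors $Y\mapsto Y^k$, and $Y^k/Y^{k-1}$ is acyclic for $k\ge1$. So the additivity theorem \cite[1.3.2, 1.4.2]{Wa} gives compatible equivalences
\[
\bK(\cR_{(p)})\simeq\bK(\cR_L)\times\bK(\cR_L^h)^p,\qquad
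\bK(\cR^h_{(p)})\simeq\bK(\cR^h_L)\times\bK(\cR_L^h)^p .
\]
(This way of avoiding the extension axiom appears in \cite[\S 2]{Ra}.) Hence the square in the statement is cartesian if its right column is replaced by $\bK(\cR^h_{(p)})\to\bK(\cR_{(p)})$. It remains so after realizing over $p$.

It now suffices to show that the forgetful map $|p\mapsto\bK(\cR_{(p)})|\to\bK(\cF)$ and its acyclic version are equivalences. In degree $n$ of the $S_\bullet$-construction, this map is induced by a functor $\mathcal V_n\to wS_n\cF$. The objects of $\mathcal V_n$ are filtered objects $Y_1\subset\dots\subset Y_n$ of $\cR_L$. Its morphisms are the inclusions of subcomplexes that preserve the filtration degree of each cell and are weak equivalences in each degree.

Fix $Z_\bullet\in wS_n\cF$, and choose a filtered $\I$-complex structure on it. For an object $f\colon Y_\bullet\to Z_\bullet$ of the comma category, form the filtered mapping cylinder $T(f)$, keeping the marked cells at the end $Y_\bullet$. Give it the retraction to $X$ that passes through $Z_n$. The inclusions
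\[
Y_\bullet\to T(f)\leftarrow Z_\bullet
\]
are morphisms of the comma category and are natural in $f$. So the comma category is contractible, and Theorem A applies. The acyclic case is identical.
\end{proof}

\subsection{The homotopy type of a Morse category}

Given $x\colon\Lambda_j\to X$, the map $x\rho_j$ labels each $\I$-cell of $G_j$ by an element of $\I(X)$. This defines an exact functor $\Fin[\J(X)]\to\Fin[\I(X)]$, a counterpart of the comparison map of an algebraic model structure. Let
\[
\bP(X)=\operatorname{cofib}\bigl(\xi\colon\bS[\J(X)]\to\bS[\I(X)]\bigr)
\]
be the cofibre of the induced map. The categories $\Mo_n(X,X)$ form a simplicial object as in the $S_\bullet$-construction, with quotients formed using the retraction.

\begin{lem}\label{lem:seq}
There is a cofibre sequence of connective spectra
\[
\bH(X)\to\bP(X)\to\bK(\cF(X)),
\]
natural in $X$, with $\Omega^\infty\Sigma\bH(X)\simeq\bigl|n\mapsto|\Mo_n(X,X)|\bigr|$. The second map sends an element of $\I(X)$ to the corresponding complex with one cell.
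\end{lem}

\begin{proof}
Let $V$ be the category $(\mathsf r\leftarrow\mathsf m\to\mathsf c)$, whose objects stand for resolved, marked, and cancelled. Let $L_q$ be the set of $q$-simplices of its nerve that begin at $\mathsf m$. The only other $q$-simplices are the constant ones at $\mathsf r$ and $\mathsf c$.

A string of $q$ morphisms in a Morse category is determined, up to unique isomorphism, by its first object and the history of each marked cell. A history is an element of $L_q$. So $q\mapsto\cR_{L_q}$ is a simplicial Waldhausen category. It maps to $q\mapsto w_q\cF$, the category of strings of $q$ weak equivalences. Evaluation at the first object gives $\bK(w_q\cF)\simeq\bK(\cF)$, and likewise for $\cF^h$. Theorem \ref{thm:fib} therefore yields a cofibre sequence
\[
|q\mapsto\bK(\cR^h_{L_q})|\to|q\mapsto\bK(\cR_{L_q})|\to\bK(\cF).
\]

Let $\bH(X)$ be the first term. The groupoid $iS_n\cR^h_{L_q}$ is equivalent to the groupoid of strings of $q$ morphisms in $\Mo_n(X,X)$. Realizing first over $q$ gives the stated formula.

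By Theorem \ref{thm:dev}, the middle term is $|q\mapsto\bS[N_{L_q}]|$. Resolving the cells with constant history $\mathsf r$ and deleting those with constant history $\mathsf c$ gives a square
\[
\xymatrix@R=16pt{\bS[\J(X)\times\{\mathsf r,\mathsf c\}]\ar[r]\ar[d]_{(\xi,0)}&\bS[\J(X)\times \mathrm{Nerve}_q(V)]\ar[d]\\ \bS[\I(X)]\ar[r]&\bS[N_{L_q}],}
\]
natural in $q$. It is cocartesian, since both horizontal cofibres are $\bS[\J(X)\times L_q]$. As $|V|$ is contractible, the realization of the lower right corner is the homotopy coequalizer of $\xi$ and $0$. This is $\bP(X)$.
\end{proof}

\begin{thm}\label{thm:general}
For an ample cellular presentation there is a homotopy fibre sequence
\[
|\Mo^h(*)|\to\Omega^\infty\operatorname{cofib}\bigl(\xi\colon\bS[\J]\to\bS[\I]\bigr)\to\Omega^\infty\bK(\cF(*)),
\]
in which $\xi$ sends each $j$ to the sum of its cells and $\cF(*)$ is the Waldhausen category of finite pointed cell complexes.
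\end{thm}

\begin{proof}
The Segal maps of $n\mapsto|\Mo_n(*,*)|$ take filtration quotients, so they are left inverse to \eqref{eq:sum}. They are equivalences by Corollary \ref{cor:segal}. The space in degree $0$ is contractible, and $\pi_0$ of the space in degree $1$ is a group by Theorem \ref{thm:inv}. By \cite[1.5]{Se}, the canonical map $|\Mo^h(*)|\to\Omega^\infty\bH(*)$ is an equivalence. Now apply Lemma \ref{lem:seq}.
\end{proof}

\section{Gaussian elimination}\label{sec:gauss}

Let $R$ be a ring, and let $\M$ be the category of nonnegatively graded chain complexes with the projective model structure. Take the usual set $\I$, whose $n$th element adjoins a free generator in degree $n$. Let $\Cyl$ be the tensor product with the cellular chains of an interval.

Let $\J$ have one element for each $n\ge0$. It adjoins to the $n$-disc, with top generator $x$, two generators $\sigma$ and $\tau$ with $d\sigma=dx$ and $d\tau=\sigma-x$. The retraction sends $\sigma$ to $x$ and $\tau$ to $0$. These are globes and every object is fibrant, so the presentation is ample.

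An object of $\Mo(0)$ is a chain complex with a finite basis and a set of disjoint pairs $(\sigma_a,\tau_a)$ of basis elements, with $\deg\tau_a=\deg\sigma_a+1$. In each degree, the matrix of coefficients of the $\sigma_b$ in the $d\tau_a$ must be unitriangular for some order on the pairs. These are the acyclic matchings of algebraic Morse theory \cite{Ko,Sk} with all pivots equal to $1$. Cancelling a pair divides out $\tau$ and $d\tau$, which is one step of Gaussian elimination. Write $\mathbf{Gauss}(R)$ for $\Mo^h(0)$.

\begin{thm}\label{thm:gauss}
For every ring $R$, the space $|\mathbf{Gauss}(R)|$ is the homotopy fibre of the map $QS^0\to K(R)$ determined by the class $[R]$. In particular there is a long exact sequence
\[
\cdots\to\pi^s_{n+1}\to K_{n+1}(R)\to\pi_n|\mathbf{Gauss}(R)|\to\pi^s_n\to K_n(R)\to\cdots .
\]
\end{thm}

\begin{proof}
Both $\bS[\J]$ and $\bS[\I]$ are sums of spheres $e_n$ for $n\ge0$, and $\xi(e_n)=e_n+e_{n+1}$. So the cofibre of $\xi$ is the sphere $e_0$, which maps to $R$ in degree $0$. The category $\cF(0)$ consists of the finite free complexes. By the cofinality and Gillet--Waldhausen theorems \cite[1.10.1, 1.11.7]{TT}, its $K$-theory maps to $K(R)$ by an injection on $\pi_0$ and an isomorphism on higher homotopy groups. So replacing it by $K(R)$ does not change the fibre, and Theorem \ref{thm:general} applies.
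\end{proof}

\section{Simplicial sets and smooth manifolds}\label{sec:sset}

Now let $\M$ be the category of simplicial sets with the Kan--Quillen model structure. Let $\I$ be the boundary inclusions and let $\Cyl=-\times\Delta^1$. Writing $\star$ for the join, put $G^0=\Delta^1$ and
\[
G^n=(\Delta^1\star\Delta^{n-1})\sqcup_{\Delta^1\star\partial\Delta^{n-1}}(\Delta^0\star\partial\Delta^{n-1})\qquad(n\ge1).
\]
Let $\J$ consist of the maps $j_n\colon\Delta^n\to G^n$ given by the $0$th face, with the retractions given by the $0$th codegeneracy. These are globes.

A mixed complex determines a matching as in the introduction. Conversely, a matching determines a mixed complex: for $n=0,1,2,\dots$, attach first the unmatched $n$-cells and then the pairs with $\dim\sigma=n$, in an order provided by the absence of cycles. So $\Mo(X)$ is the category described there.

We prove in \S\ref{ssec:horn} that this presentation is ample. We then identify $|\Mo^h(X)|$ in \S\ref{ssec:hcob} and $|\Mo(\emptyset)|$ in \S\ref{ssec:bundles}.

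\subsection{Filling horns by cancellation}\label{ssec:horn}

Write $v\star L$ for the cone on $L$ with initial vertex $v$. A \emph{$0$-expansion} is a finite composite of pushouts of the horns $\Lambda^m_0\to\Delta^m$. If $L\subset L'$ are finite, then $v\star L\to v\star L'$ is a $0$-expansion.

\begin{lem}\label{lem:contract}
Let $Y$ be an $\I$-complex on $A$. Suppose that $Y$ has a simplicial subset $u\star v\star L$, with $L$ finite, whose intersection with $A$ lies in $v\star L$. Let $Y'$ be the pushout of $Y$ along the retraction $u\star v\star L\to v\star L$. Then $Y$ and $Y'$ lie in the same component of $\Mo(A)$.
\end{lem}

We say that $Y'$ is obtained by \emph{contracting $u$ to $v$ over $L$}.

\begin{proof}
Mark and cancel the pair $(u,u\star v)$. Then go through the nondegenerate simplices $\lambda$ of $L$ in order of dimension. When $\lambda$ is reached, the contraction has been carried out over its boundary. So $(u\star\lambda,u\star v\star\lambda)$ has become a globe attached along $v\star\lambda$. Mark it and cancel it.
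\end{proof}

\begin{lem}\label{lem:horns}
For $n\ge1$, the complex $\Lambda^n_1\to\Delta^n$ is trivial, and $\Delta^n$ maps under $\Lambda^n_0$ to a trivial complex on $\Lambda^n_0$.
\end{lem}

\begin{proof}
For $n=1$, the first map is $j_0$ and the second horn is a retract of $\Delta^1$. Let $n\ge2$, and write $\Delta^n=a\star b\star K$ with $K=\Delta^{n-2}$.

First let $B=\Lambda^n_1=(a\star b\star\partial K)\cup(b\star K)$. Consider the following complexes on $B$:
\[
Y=u\star B,\qquad Y'=B\cup(u\star a\star b\star\partial K)\subset Y .
\]
They differ by the two cells $u\star K$ and $u\star b\star K$. Contracting $u$ to $a$ over $b\star\partial K$ turns $Y$ into $\Delta^n$ and $Y'$ into $B$. On the other hand, contracting $u$ to $b$ over $K$ in $Y$ has the same result as contracting $u$ to $b$ over $\partial K$ in $Y'$. So $\Delta^n$, $Y$, $Y'$, and $B$ lie in one component. This proves the first claim.

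Now let $B=\Lambda^n_0=a\star L$, where $L=\partial(b\star K)$. The complex $u\star B$ is trivial, by contracting $u$ to $a$ over $L$. Contract instead $u$ to $b$ over $\partial K$, and call the resulting trivial complex $S$. The image $\sigma$ of $u\star K$ in $S$ is an $(n-1)$-simplex with boundary $L$.

The inclusion $b\star\partial K\to S$ is a pushout of $u\star(b\star\partial K)\to u\star B$. So $\{b\}\to S$ is a $0$-expansion. Since
\[
(w\star\Lambda^m_0)\cup\Delta^m=\Lambda^{m+1}_1\subset w\star\Delta^m,
\]
the cone $w\star S$ is built from $S$ by attaching the edge $w\star b$ and then filling horns $\Lambda^{m+1}_1$. By the first claim it is trivial on $S$, and hence on $B$. It contains $w\star B=w\star a\star L$. Contract $w$ to $a$ over $L$. The result is trivial on $B$, and the image of $w\star\sigma$ in it fills the horn $a\star L=B$.
\end{proof}

The following elementary fact may well be known.

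\begin{lem}\label{lem:kan}
A simplicial set $Z$ with fillers for all horns $\Lambda^n_0$ is a Kan complex.
\end{lem}

\begin{proof}
Write $\Delta^1$ as an edge $e\colon a\to b$. Attach a filler $t$ of the horn $\Lambda^2_0$ with $(d_1,d_2)=(s_0a,e)$, and put $e'=d_0t$. Next attach a filler of the horn $\Lambda^3_0$ with $(d_1,d_2,d_3)=(s_0e,s_1e,t)$. Call the result $V$. The $0$th face $t'$ of the last filler has $(d_0,d_1,d_2)=(e,s_0b,e')$. Let $V'\subset V$ be generated by $t'$. Then $\Delta^1\subset V'\subset V$. Both $\Delta^1\to V$ and $\{b\}\to V'$ are $0$-expansions, the latter by attaching $e'$ and then $t'$.

Assume that $Z$ fills all horns $\Lambda^m_l$ with $l\le k$. We show that it fills $\Lambda^n_{k+1}$. Write $\Delta^n=P\star\Delta^1\star Q$, where $P$ has $k$ vertices and $P$ or $Q$ may be empty. Put $F(S)=P\star S\star Q$. Let $\partial F(S)$ be the union of the $P'\star S\star Q'$ over all pairs of possibly empty faces $(P',Q')\ne(P,Q)$. Then
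\[
\Lambda^n_{k+1}=\partial F(\Delta^1)\cup F(\{b\}).
\]

If $S\to S'$ is a $0$-expansion, then $Z$ has the extension property for
\[
\partial F(S)\to\partial F(S')\qquad\text{and}\qquad F(S)\cup\partial F(S')\to F(S').
\]
Indeed, for a single horn $\Lambda^r_0$ we attach the simplices $P'\star\Delta^r\star Q'$ in order of dimension. Each is attached along a horn whose index is the number of vertices of $P'$.

Given a map $\Lambda^n_{k+1}\to Z$, extend its restriction to $\partial F(\Delta^1)$ over $\partial F(V)$, and restrict to $\partial F(V')$. This gives a map on $F(\{b\})\cup\partial F(V')$. Extend it over $F(V')$, and restrict to $F(\Delta^1)=\Delta^n$.
\end{proof}

\begin{cor}\label{cor:ample}
The presentation is ample, and $X\mapsto|\Mo^h(X)|$ sends all weak equivalences to equivalences.
\end{cor}

\begin{proof}
Ampleness follows from Lemmas \ref{lem:horns} and \ref{lem:kan}. Suppose that $A\to B$ is a possibly infinite composite of horn fillings. Then $B$ is the directed union of finite such extensions $A_\alpha$ of $A$. A complex on $A_\alpha$ is acyclic exactly when its cobase change to $B$ is. So $\Mo^h(B)$ is the filtered colimit of the $\Mo^h(A_\alpha)$, and $A\to B$ induces an equivalence by Theorem \ref{thm:inv}. Taking retracts gives the claim for trivial cofibrations. Taking sections gives it for trivial fibrations.
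\end{proof}

\subsection{Smooth $h$-cobordisms}\label{ssec:hcob}

The category $\cF(X)$ is Waldhausen's category of finite retractive simplicial sets, so $\Omega^\infty\bK(\cF(X))=A(X)$. This is a homotopy functor, and it is unchanged if homotopy finite objects are allowed \cite[\S 2.1]{Wa}. A natural transformation out of $X\mapsto\bS[X]=\Sigma^\infty X_+$, on the $\infty$-category of spaces, is determined by its value at a point. The \emph{unit} $Q(X_+)\to A(X)$ comes from the transformation given by $[S^0]\in\pi_0A(*)$.

For a compact smooth manifold $M$, let $\mathcal H^{\mathrm{Diff}}(M)$ be the homotopy colimit over $k$ of the spaces of smooth $h$-cobordisms on $M\times[0,1]^k$. The stable parametrized $h$-cobordism theorem \cite[Theorems 0.1 and 0.3]{WJR} states that $\mathcal H^{\mathrm{Diff}}(M)$ is the homotopy fibre of the unit $Q(M_+)\to A(M)$.

\begin{thm}\label{thm:smooth}
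For every simplicial set $X$ there is a natural homotopy fibre sequence
\[
|\Mo^h(X)|\to Q(X_+)\to A(X)
\]
whose second map is the unit. In particular, if $X$ has the homotopy type of a compact smooth manifold $M$, then $|\Mo^h(X)|\simeq\mathcal H^{\mathrm{Diff}}(M)$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:ample}, we may assume that $X$ is a Kan complex. Following Waldhausen \cite[\S 3]{Wa}, we apply Lemma \ref{lem:seq} to the mapping spaces $X^{\Delta^p}$ and realize over $p$. This gives a natural cofibre sequence
\[
\tilde\bH(X)\to\tilde\bP(X)\to\bK(\cF(X)),
\]
where the last term is unchanged by homotopy invariance. We identify the other two.

The $n$-simplices of $X^{\Delta^p}$ are the $p$-simplices of $X^{\Delta^n}$. So $\tilde\bP(X)$ is the cofibre of a self-map of $\bigoplus_{n\ge0}\bS[X^{\Delta^n}]$. On the $n$th summand this map is the sum of the identity and the equivalence $s_0\colon\bS[X^{\Delta^n}]\to\bS[X^{\Delta^{n+1}}]$. Modulo the $0$th summand of the target, it is triangular with equivalences on the diagonal. So the $0$th summand gives a natural equivalence $\bS[X]\simeq\tilde\bP(X)$. For $X=*$ its generator maps to $[S^0]$, so the resulting map to $A(X)$ is the unit.

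For a map $A\to B$, put
\[
F_n(A,B)=|\Mo_n(A,B)|,\qquad \tilde F_n(A,B)=|p\mapsto F_n(A^{\Delta^p},B^{\Delta^p})| .
\]
Then $\Omega^\infty\Sigma\tilde\bH(X)\simeq|n\mapsto\tilde F_n(X,X)|$. We claim that the maps
\begin{equation}\label{eq:chain}
\tilde F_n(X,X)\to|q\mapsto\tilde F_n(X,X^{\Delta^q})|\to\tilde F_n(X,*)\leftarrow F_n(X,*)
\end{equation}
are equivalences.

A simplicial homotopy between maps $Z\to Z'$ induces a simplicial homotopy between the maps of simplicial objects $Z^{\Delta^\bullet}\to Z'^{\Delta^\bullet}$, and any functor preserves the latter. So $\tilde F_n$ preserves simplicial homotopy equivalences of arrows. The arrow $X\to X^{\Delta^q}$ deformation retracts onto the identity arrow of $X$. This settles the first map.

For the second, let $B$ be a Kan complex. The functor $\Mo_n(A,B^{\Delta^q})\to\Mo_n(A,*)$ is a discrete opfibration. Its fibre over $Y$ is the set of $q$-simplices of the space of maps $\bar Y\to B$ under $A$. This space is contractible, since $A\to\bar Y$ is a trivial cofibration. Hence
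\begin{equation}\label{eq:forget}
|q\mapsto F_n(A,B^{\Delta^q})|\simeq F_n(A,*).
\end{equation}
Take $A=B=X^{\Delta^p}$ and realize over $p$. The third map in \eqref{eq:chain} is an equivalence by Corollaries \ref{cor:segal} and \ref{cor:ample}.

The maps \eqref{eq:chain} commute with the sum functors \eqref{eq:sum}. So Corollary \ref{cor:segal} shows that $\tilde F_1(X,X)^n\to\tilde F_n(X,X)$ is an equivalence. As in the proof of Theorem \ref{thm:general}, it follows that
\[
\Omega^\infty\tilde\bH(X)\simeq\tilde F_1(X,X)\simeq|\Mo^h(X)|. \qedhere
\]
\end{proof}

\begin{rmk}
The objects of $\Mo^h(*)$ are pointed contractible finite simplicial sets with a matching. The map $A(*)\to K(\mathbb Z)$ is a rational equivalence, so Borel's computation \cite{Bo} shows that $\pi_n|\Mo^h(*)|$ has rank one for $n=4,8,12,\dots$ and rank zero otherwise. By contrast, the category of pointed contractible finite simplicial sets and simple maps is contractible \cite{WJR}.

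The answer depends on the cellular presentation and not only on the model structure. Suppose that we also allow an edge to cancel its terminal vertex. This adds a summand $\Sigma\bS$ to the cofibre in Theorem \ref{thm:general}. Since $\pi_1A(*)$ is finite, $\pi_1|\Mo^h(*)|$ becomes infinite.
\end{rmk}

\subsection{Bundles of smooth manifolds}\label{ssec:bundles}

Let $\cB=\coprod B\mathrm{hAut}(X)$ be the space of finite homotopy types. It classifies fibrations with homotopy finite fibres. Taking underlying simplicial sets gives a map $|\Mo(\emptyset)|\to\cB$. We first find its fibres one at a time, and then describe how they vary.

\begin{lem}\label{lem:fibre}
For a finite simplicial set $K$, the inclusions $K\to Y$ exhibit $|\Mo^h(K)|$ as the homotopy fibre of $|\Mo(\emptyset)|\to\cB$ over $K$.
\end{lem}

\begin{proof}
Let $w$ be the category of finite simplicial sets and weak equivalences. We recall why $|w|\simeq\cB$. If $Z$ is homotopy finite, the category $w/Z$ of weak equivalences from finite simplicial sets to $Z$ is filtered. Indeed, factor one such equivalence as a composite of horn fillings followed by a trivial fibration. Any map from a finite simplicial set to $Z$ then lifts to a finite stage. The homotopy fibre of $|w|\to\cB$ over a Kan complex $X$ is the realization of $p\mapsto|w/X^{\Delta^p}|$, so it is contractible.

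Let $\mathcal E(K)$ be the category of objects $Y\in\Mo(\emptyset)$ with a weak equivalence $f\colon K\to Y$. For $W\in\Mo^h(K)$ and a weak equivalence $k\colon K'\to W$ with $K'$ finite, define
\[
\Psi_{W,k}\colon\mathcal E(K)\to\mathcal E(K'),\qquad (Y,f)\mapsto(Y\sqcup_KW,k).
\]
As in Lemma \ref{lem:carry}, its homotopy class depends only on the $\sim_K$-class of $(W,k)$.

We claim that each $\Psi_{W,k}$ is an equivalence on classifying spaces. Suppose first that $K'=K$ and that $k$ is homotopic in $\hat W$ to the inclusion. By Theorem \ref{thm:homotopy}, we may take $k$ to be the inclusion. An inverse of $W$ in $\pi_0\Mo^h(K)$ then gives a homotopy inverse. In general, choose a finite horn-filling extension $W'$ of $K'$ and a map $k'\colon K\to W'$ that represents the homotopy class inverse to $k$. Both composites of $\Psi_{W,k}$ and $\Psi_{W',k'}$ are of the first kind. This proves the claim.

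Taking $W=K$, we see that Quillen's Theorem B applies to $\Mo(\emptyset)\to w$. So $|\mathcal E(K)|$ is the homotopy fibre.

Finally, let $s\colon\Mo^h(K)\to\mathcal E(K)$ add the cells of $K$. Let $m\colon\mathcal E(K)\to\Mo^h(K)$ send $(Y,f)$ to $Y\sqcup_{K\times0}(K\times\Delta^1)$, regarded as a complex on $K\times1$. Then $sm=\Psi_{K\times\Delta^1,\,i_1}$ is an equivalence. Also $ms=\Phi_{K\times\Delta^1,\,i_0}$, which is homotopic to the translation $\Phi_{K\times\Delta^1,\,i_1}$ by Theorem \ref{thm:homotopy}. So $s$ is an equivalence.
\end{proof}

A homotopy finite space $X$ has an Euler characteristic $\chi(X)\in A(X)$, the class of the retractive space $X\sqcup X$. It is coherently natural for weak equivalences \cite{DWW}. Let $\Lift(X)$ be the homotopy fibre of the unit $Q(X_+)\to A(X)$ over $\chi(X)$. These spaces are the fibres of a fibration over $\cB$.

\begin{thm}\label{thm:moduli}
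The map $|\Mo(\emptyset)|\to\cB$ is equivalent, over $\cB$, to the fibration with fibres $\Lift(X)$.
\end{thm}

\begin{proof}
Let $X$ be a homotopy finite Kan complex, and abbreviate $X^{\Delta^p}$ to $B$. Let $\Str(X)$ be the realization over $p$ of the categories of objects $Y\in\Mo(\emptyset)$ with a weak equivalence $\bar Y\to B$. This is the homotopy colimit over $Y$ of the spaces of weak equivalences $\bar Y\to X$. Restriction along $Y\to\bar Y$ identifies this local system with that of the weak equivalences $Y\to X$. So $\Str(X)$ is the homotopy fibre of $|\Mo(\emptyset)|\to\cB$, naturally for weak equivalences in $X$. It suffices to give a natural equivalence $\Str(X)\to\Lift(X)$.

Allow homotopy finite objects in $\cF$. The assignment $Y\mapsto B\sqcup Y$ sends strings of $q$ morphisms to objects of $\cR_{L_q}(B)$. Each $B\sqcup Y$ comes with a weak equivalence to $B\sqcup B$ in $\cF(B)$. This gives a natural commutative square
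\[
\xymatrix@R=16pt{\Str(X)\ar[r]\ar[d]&\Omega^\infty\tilde\bP(X)\simeq Q(X_+)\ar[d]\\
\bigl|p\mapsto|w\cF(B)/(B\sqcup B)|\bigr|\ar[r]&A(X).}
\]
The lower left corner is contractible, and the lower map is $\chi(X)$. So we have a natural map $\Str(X)\to\Lift(X)$.

Choose a weak equivalence $K\to X$ with $K$ finite, and put $E=|p\mapsto F_1(K,X^{\Delta^p})|$. By \eqref{eq:forget}, $E\simeq|\Mo^h(K)|$. Adding the cells of $K$ gives a map $E\to\Str(X)$, which is an equivalence by Lemma \ref{lem:fibre}. Cobase change gives a map
\[
\theta\colon E\to\tilde F_1(X,X)\simeq\hofib\bigl(Q(X_+)\to A(X)\bigr),
\]
which is an equivalence by Corollary \ref{cor:ample} and \eqref{eq:chain}.

For $Y\in\Mo_1(K,B)$ there is a natural cofibre sequence of complexes
\[
B\sqcup K\to B\sqcup Y\to B\sqcup_KY .
\]
In $\cF(B)$ it maps by weak equivalences to the cofibre sequence $B\sqcup B=B\sqcup B\to B$. These are $2$-simplices of the $S_\bullet$-constructions. They exhibit the composite $E\to\Str(X)\to\Lift(X)$ as the result of letting $\theta$ act on the point of $\Lift(X)$ defined by $K$. Since $\Lift(X)$ is a torsor over the target of $\theta$, this composite is an equivalence. Hence so is $\Str(X)\to\Lift(X)$.
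\end{proof}

Dwyer, Weiss, and Williams prove the following \cite[\S\S 8, 12]{DWW}. A fibration with homotopy finite fibres $E_b$ over a finite complex is fibre homotopy equivalent to a bundle of compact smooth manifolds, possibly with boundary, if and only if the associated fibration with fibres $\Lift(E_b)$ has a section. The condition is strictly stronger than equivalence to a bundle of compact topological manifolds \cite{KW}. We can now state it in terms of finite simplicial sets alone.

\begin{cor}\label{cor:smoothing}
Let $p$ be a fibration with homotopy finite fibres over a finite simplicial complex $B$. The following are equivalent.
\begin{enumerate}
\item[(i)] The fibration $p$ is fibre homotopy equivalent to a bundle of compact smooth manifolds.
\item[(ii)] There is a functor from the face poset of a subdivision of $B$ to $\Mo(\emptyset)$ whose underlying diagram of simplicial sets has homotopy colimit weakly equivalent to $p$ over $B$.
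\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:moduli} and the result just quoted, (i) holds exactly when the classifying map $B\to\cB$ lifts to $|\Mo(\emptyset)|$ up to homotopy. A functor as in (ii) gives such a lift. Conversely, by simplicial approximation any lift is represented by a simplicial map from $\mathrm{sd}^{k+1}B$ to the nerve of $\Mo(\emptyset)$, for some $k\ge0$. This is a functor on the face poset of $\mathrm{sd}^kB$. Its underlying diagram consists of weak equivalences, and its homotopy colimit is classified by the composite map to $\cB$.
\end{proof}

\end{document}
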